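\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Lap}{(-\Delta)^{\frac{\alpha}{2}}}

\begin{document}
\title[A short proof of Liouville theorems in exterior domains]{A short proof of
the Liouville theorems for Dirichlet problems in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative solutions of $\Lap u=f(x,u)$ outside a ball of $\R^{n}$
which vanish in the ball, where $n\geq2$ and $0<\alpha\leq2$. Dai and Qin proved
that, for a general class of subcritical nonlinearities, neither this problem nor
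the associated integral equation has a nontrivial solution. We give a short proof
of their theorem. It rests on the observation that the regular part of the Green's
function, multiplied by $|x|^{\frac{n-\alpha}{2}}$, decreases along rays, so that
only the Riesz kernel has to be reflected. The proof uses no reflection
inequalities for the Green's function, no Hardy-Littlewood-Sobolev inequality and
no bootstrap iteration, and the critical order case takes a few lines. Their
higher order integral equations are covered by the same argument.
\end{abstract}
\maketitle
{\small {\bf Keywords:} Liouville theorems, exterior domains, Green's function,
moving spheres, Hardy-H\'{e}non type equations.}

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{PDE}
\begin{cases}
\Lap u=f(x,u),\quad u\geq0 & \text{in } \Omega_{r}:=\{x\in\R^{n}\,|\,|x|>r\},\\
u=0 & \text{in } \R^{n}\setminus\Omega_{r},
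\end{cases}
\end{equation}
where $r>0$, $n\geq2$, $0<\alpha\leq2$ and
$f:\Omega_{r}\times[0,\infty)\to[0,\infty)$. Solutions belong to
$C^{2}(\Omega_{r})\cap C(\overline{\Omega_{r}})$ if $\alpha=2$. If $\alpha<2$,
they belong to $C^{1,1}_{loc}(\Omega_{r})\cap C(\overline{\Omega_{r}})$ and
satisfy $\int_{\R^{n}}|u|(1+|x|)^{-n-\alpha}dx<\infty$, and $\Lap$ is given by
the usual principal value integral. The order is called critical if $\alpha=n$
and non-critical if $\alpha<n$. We work under the hypotheses of Dai and Qin
\cite{DQ}, which we now recall.

\begin{defn}\label{sub}
Let $\alpha<n$. The nonlinearity $f$ is \emph{subcritical} if, for all
$x\in\Omega_{r}$ and $u>0$, the function
\[
\mu\longmapsto\mu^{\frac{n+\alpha}{n-\alpha}}
f\big(\mu^{\frac{2}{n-\alpha}}x,\mu^{-1}u\big)
\]
is non-decreasing on the set of $\mu>0$ with
$\mu^{\frac{2}{n-\alpha}}x\in\Omega_{r}$.
\end{defn}

In \cite{DQ} this function is required to be strictly increasing for $\mu\geq1$,
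or for $\mu\leq1$. Since $(x,u)$ is arbitrary, either requirement implies ours.
The remaining hypotheses are as follows.

\smallskip\noindent
$(\mathbf{f_{1}})$ For each $x\in\Omega_{r}$, the function $f(x,\cdot)$ is
non-decreasing.

\smallskip\noindent
$(\mathbf{f_{2}})$ For some $\theta<\frac{\alpha}{n}$, the function
$(|x|-r)^{\theta}f(x,u)$ is locally Lipschitz in $u\in[0,\infty)$, uniformly for
$x$ in bounded subsets of $\Omega_{r}$.

\smallskip\noindent
$(\mathbf{f_{3}})$ For some solid cone $\mathcal{C}$ with vertex $0$ and some
constants $\overline{C}>0$, $\sigma>1$, $p>0$ and $\tau$,
\[
f(x,u)\geq\overline{C}|x|^{\tau}u^{p}\qquad
\text{for } x\in\mathcal{C}\cap\Omega_{2\sigma r},\ u\geq0.
\]
Here $\tau>-\alpha$ and $p<\frac{n+\alpha+2\tau}{n-\alpha}$ if $\alpha<n$, and
$\tau\geq-n$ if $\alpha=n$.

\smallskip
The model case is the Hardy-H\'{e}non nonlinearity $|x|^{a}u^{p}$. Reichel and
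Zou \cite{RZ} used moving spheres to prove nonexistence for \eqref{PDE} when
$\alpha=2<n$, under stronger assumptions on $f$. Fall and Weth \cite{FW} treated
finite energy solutions of the fractional Lane-Emden equation in domains that are
star-shaped with respect to infinity. The general result is due to Dai and Qin
\cite{DQ}, who applied their method of scaling spheres \cite{DQ0}; see \cite{DQ1}
for other domains and \cite{CGL} for a recent survey. In the whole space there is
now also an approach through localized virial identities \cite{OA,MW,HLZ}, which
asks more of the nonlinearity than is assumed here.

Associated with \eqref{PDE} is the integral equation
\begin{equation}\label{IE}
u(x)=\int_{\Omega_{r}}G_{\alpha}(x,y)f(y,u(y))\,dy,\qquad x\in\Omega_{r},
\end{equation}
whose kernel is the Green's function of $\Lap$ in $\Omega_{r}$:
\begin{equation}\label{Green}
G_{\alpha}(x,y)=\frac{C_{n,\alpha}}{|x-y|^{n-\alpha}}
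\int_{0}^{\rho(x,y)}\frac{b^{\frac{\alpha}{2}-1}}{(1+b)^{\frac{n}{2}}}\,db,
\qquad
\rho(x,y):=\frac{(|x|^{2}-r^{2})(|y|^{2}-r^{2})}{r^{2}|x-y|^{2}}.
\end{equation}
Our purpose is to give a short proof of the main theorem of \cite{DQ}, in the
following slightly stronger form.

\begin{thm}\label{ThmIE}
Let $n\geq2$ and $0<\alpha\leq2$, and let $f$ satisfy $(\mathbf{f_{3}})$. If
$\alpha<n$, assume also that $f$ is subcritical and satisfies $(\mathbf{f_{1}})$
and $(\mathbf{f_{2}})$. Then $u\equiv0$ is the only possible nonnegative solution
of \eqref{IE} in $C(\overline{\Omega_{r}})$.
\end{thm}

The result for the differential equation follows. The passage from \eqref{PDE} to
\eqref{IE} is not written out in \cite{DQ}, so we include it in Section
\ref{S3}.

\begin{thm}\label{ThmPDE}
Under the assumptions of Theorem \ref{ThmIE}, every solution of \eqref{PDE}
vanishes identically.
\end{thm}

Taking $\theta=0$ and $\tau=a+b$, one recovers the Hardy-H\'{e}non case of
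\cite{DQ}.

\begin{cor}
Let $f(x,u)=|x|^{a}(|x|-r)^{b}u^{p}$ with $b\geq0$ and $p\geq1$. Suppose that
$\alpha<n$ and $p<\frac{n+\alpha+2(a+b)}{n-\alpha}$, or that $\alpha=n=2$ and
$a+b\geq-2$. Then \eqref{PDE} has only the zero solution.
\end{cor}

\begin{rem}
For $\alpha<n$ we still reflect in spheres centered at the origin, and we pass
through the bound $u\geq c|x|^{-\frac{n-\alpha}{2}}$ of \cite{DQ}. The proof is
simpler in four respects.

(i) The argument in \cite{DQ}, like that in \cite{CFY}, depends on inequalities
between the values of $G_{\alpha}$ at two points and at their reflections. These
are stated in \cite{DQ} without proof. We do not need them: by Lemma \ref{split},
the regular part of $G_{\alpha}$ has a favorable sign and can be discarded.

(ii) One pointwise inequality, \eqref{key}, starts the spheres, keeps them moving
and excludes equality. No $L^{q}$ estimates or narrow regions occur.

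(iii) The bootstrap iteration is replaced by one estimate on one annulus.

(iv) For $\alpha=n$ no reflection is needed, and only $(\mathbf{f_{3}})$ is used.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Reflection of the Riesz kernel goes back to
Chen, Li and Ou \cite{CLO} and to Li \cite{Li}. Continuing a reflection by means
of sets of small measure is the idea of Berestycki and Nirenberg \cite{BN}.
Cylindrical coordinates are classical; Garc\'{\i}a-Meli\'{a}n \cite{GM} combines
them with moving planes to obtain weighted radial monotonicity for the H\'{e}non
equation. The use of minima over annuli follows Armstrong and Sirakov \cite{AS}.
The splitting of the Green's function is also classical (see \cite{Bu}), but we
have not seen the monotonicity of its regular part used as in (i).
\end{rem}

In connection with higher order Navier problems, Dai and Qin also consider
\eqref{IE} for even integers $2\leq\alpha\leq n$, with the kernel
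\begin{equation}\label{GreenH}
G_{\alpha}(x,y)=C_{n,\alpha}
\begin{cases}
|x-y|^{\alpha-n}-\big|\frac{rx}{|x|}-\frac{|x|y}{r}\big|^{\alpha-n}
 & \text{if } \alpha<n,\\[4pt]
\ln\big|\frac{rx}{|x|}-\frac{|x|y}{r}\big|-\ln|x-y| & \text{if } \alpha=n.
\end{cases}
\end{equation}
Our proof gives their result for these equations as well.

\begin{thm}\label{ThmH}
Theorem \ref{ThmIE} remains true when $2\leq\alpha\leq n$ is an even integer and
$G_{\alpha}$ is given by \eqref{GreenH}.
\end{thm}

Throughout, $c$ and $C$ are positive constants which may depend on $n$, $\alpha$,
$f$ and $u$ and may change at each occurrence. Replacing $u$ by $u(r\,\cdot)$ and
$f$ by $r^{\alpha}f(r\,\cdot,\cdot)$, we assume from now on that $r=1$.

\section{Proof of Theorem \ref{ThmIE}}\label{S2}

Suppose that $u\in C(\overline{\Omega_{1}})$ is a nonnegative solution of
\eqref{IE} and $u\not\equiv0$. Since $G_{\alpha}>0$, we have $u>0$ in
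$\Omega_{1}$. If $|x|,|y|\geq2$, then $|x-y|\leq|x||y|$, so
$\rho(x,y)\geq\frac{9}{16}$. Hence
\begin{equation}\label{lowG}
G_{\alpha}(x,y)\geq c|x-y|^{\alpha-n}\qquad\text{for } |x|,|y|\geq2.
\end{equation}

\subsection{The non-critical order cases $0<\alpha<n$}

Put $\gamma:=\frac{n-\alpha}{2}$. The main step is the following monotonicity
property.

\begin{thm}\label{mono}
The function $|x|^{\gamma}u(x)$ is non-decreasing along every ray in
$\Omega_{1}$ directed away from the origin. In particular,
$u(x)\geq c|x|^{-\gamma}$ for $|x|\geq2$.
\end{thm}

We work on the half cylinder $Z:=(0,\infty)\times\Sph\subset\R^{n+1}$, with the
product measure. Its points $z=(t,\xi)$ and $\zeta=(s,\eta)$ correspond to
$x=e^{t}\xi$ and $y=e^{s}\eta$. Set
\begin{gather*}
v(z):=|x|^{\gamma}u(x),\qquad K(z,\zeta):=(|x||y|)^{\gamma}G_{\alpha}(x,y),\\
g(\zeta,a):=|y|^{n-\gamma}f(y,|y|^{-\gamma}a),\qquad
F(\zeta):=g(\zeta,v(\zeta)).
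\end{gather*}
Since $dy=|y|^{n}d\zeta$, equation \eqref{IE} becomes
\begin{equation}\label{cyl}
v(z)=\int_{Z}K(z,\zeta)F(\zeta)\,d\zeta.
\end{equation}
With $\mu=e^{\gamma h}$, Definition \ref{sub} says that $g((s+h,\eta),a)$ is
non-decreasing in $h$ for each $a>0$. We also have $\rho(x,y)=Q/D$, where
\begin{align*}
D(z,\zeta)&:=\frac{|x-y|^{2}}{|x||y|}=2\cosh(t-s)-2\xi\cdot\eta
\geq|z-\zeta|^{2},\\
Q(z,\zeta)&:=\frac{(|x|^{2}-1)(|y|^{2}-1)}{|x||y|}=4\sinh t\sinh s.
\end{align*}
Both $Q$ and $D+Q=2\cosh(t+s)-2\xi\cdot\eta$ are increasing in $t$.

\begin{lem}\label{split}
We have $K=AD^{-\gamma}-H$, where $A>0$ is a constant and $H(z,\zeta)$ is
decreasing in $t$.
\end{lem}

\begin{proof}
In \eqref{Green}, write $\int_{0}^{Q/D}=\int_{0}^{\infty}-\int_{Q/D}^{\infty}$.
The first integral is a finite constant, since $\alpha<n$. In the second,
substitute $b=(Q+\beta)/D$. The powers of $D$ cancel, and we get
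\[
H=C_{n,\alpha}\int_{0}^{\infty}
(Q+\beta)^{\frac{\alpha}{2}-1}(D+Q+\beta)^{-\frac{n}{2}}\,d\beta.
\]
The integrand is decreasing in $t$ because $\alpha\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
For $\lambda>0$, let $z^{\lambda}:=(2\lambda-t,\xi)$ and
$\Sigma_{\lambda}:=(\lambda,2\lambda)\times\Sph$. On $\Sigma_{\lambda}$ define
\[
w_{\lambda}(z):=v(z^{\lambda})-v(z),\qquad
E_{\lambda}:=\{z\in\Sigma_{\lambda}\,|\,w_{\lambda}(z)>0\}.
\]
It suffices to show that every $E_{\lambda}$ is empty, since the choice
$2\lambda=t'+t$ then gives $v(t',\xi)\leq v(t,\xi)$ for $0<t'<t$. Note that
$(\mathbf{f_{2}})$ persists when $\theta$ is increased, so we may assume
$0\leq\theta<\frac{\alpha}{n}$.

\medskip
\emph{Step 1. For every $\Lambda>0$ there is a constant $C$ such that}
\begin{equation}\label{key}
w_{\lambda}(z)<C\int_{E_{\lambda}}
\frac{s^{-\theta}w_{\lambda}(\zeta)}{|z-\zeta|^{n-\alpha}}\,d\zeta
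\qquad\text{for } 0<\lambda\leq\Lambda,\ z\in\Sigma_{\lambda}.
\end{equation}
Fix $z\in\Sigma_{\lambda}$ and put
$k(\zeta):=AD(z,\zeta)^{-\gamma}-AD(z^{\lambda},\zeta)^{-\gamma}$. As $D$ depends
on $t$ and $s$ only through $|t-s|$, and increases with it,
\[
k(\zeta^{\lambda})=-k(\zeta),\qquad\text{and}\qquad
0<k(\zeta)\leq A|z-\zeta|^{\alpha-n}\quad\text{if } s>\lambda.
\]
By \eqref{cyl} and Lemma \ref{split},
\[
w_{\lambda}(z)=\int_{Z}J(\zeta)\,d\zeta,\qquad\text{where}\quad
J:=\big[K(z^{\lambda},\cdot)-K(z,\cdot)\big]F\leq-kF,
\]
and the integral converges absolutely. The region $s>2\lambda$ contributes a
strictly negative amount, because there $k>0$, and $F>0$ on a set of positive
measure by $(\mathbf{f_{3}})$. Folding the rest of $Z$ onto $\Sigma_{\lambda}$,
we obtain
\begin{equation}\label{fold}
w_{\lambda}(z)<\int_{\Sigma_{\lambda}}\big[J(\zeta^{\lambda})+J(\zeta)\big]d\zeta
\leq\int_{\Sigma_{\lambda}}k(\zeta)\big[F(\zeta^{\lambda})-F(\zeta)\big]^{+}d\zeta.
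\end{equation}
For $\zeta\in\Sigma_{\lambda}$,
\[
F(\zeta^{\lambda})-F(\zeta)\leq g(\zeta,v(\zeta^{\lambda}))-g(\zeta,v(\zeta))
\leq Cs^{-\theta}w_{\lambda}^{+}(\zeta).
\]
The first inequality is subcriticality. The second follows from
$(\mathbf{f_{1}})$ and $(\mathbf{f_{2}})$, since $v$ is bounded on
$\{s<2\Lambda\}$ and $|y|-1\geq s$. Inserting this in \eqref{fold} proves
\eqref{key}.

\medskip
\emph{Step 2. Every $E_{\lambda}$ is empty.} Suppose not. Let
$\lambda_{0}:=\inf\{\lambda>0\,|\,E_{\lambda}\neq\emptyset\}\geq0$, choose
$\lambda_{j}\to\lambda_{0}$ with $E_{j}:=E_{\lambda_{j}}\neq\emptyset$, and take
$\Lambda:=\sup_{j}\lambda_{j}$. Each $E_{j}$ is open, so $|E_{j}|>0$.

We first check that $|E_{j}|\to0$. For $\lambda_{0}=0$ this is clear. If
$\lambda_{0}>0$, then letting $\lambda\uparrow\lambda_{0}$ shows that
$E_{\lambda_{0}}=\emptyset$, so $w_{\lambda_{0}}<0$ in $\Sigma_{\lambda_{0}}$ by
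\eqref{key}. By continuity, a point with $t\neq\lambda_{0},2\lambda_{0}$
therefore lies in only finitely many $E_{j}$, and dominated convergence gives
$|E_{j}|\to0$.

On the other hand, on $E_{j}$ we have
$s>\lambda_{j}=c|\Sigma_{\lambda_{j}}|\geq c|E_{j}|$. A ball of radius $\delta$
meets $Z$ in measure at most $C\delta^{n}$, so splitting the integral at
$|z-\zeta|=|E_{j}|^{1/n}$ gives
$\int_{E_{j}}|z-\zeta|^{\alpha-n}d\zeta\leq C|E_{j}|^{\alpha/n}$. Hence, by
\eqref{key}, the number $M_{j}:=\sup w_{\lambda_{j}}\in(0,\infty)$ satisfies
\[
M_{j}\leq C|E_{j}|^{\frac{\alpha}{n}-\theta}M_{j}.
\]
Since $\theta<\frac{\alpha}{n}$, this is impossible for large $j$.
\end{proof}

To finish, let $\ell(R):=\min_{R\leq|y|\leq2R}u(y)$ for $R>2\sigma$. Keep only
the part of the integral in \eqref{IE} over
$\mathcal{C}\cap\{R\leq|y|\leq2R\}$. By \eqref{lowG} and $(\mathbf{f_{3}})$,
\[
u(x)\geq cR^{\alpha+\tau}\ell(R)^{p}\qquad\text{for } 2\leq|x|\leq2R.
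\]
Using this at a fixed point $x$, and at a point where $\ell(R)$ is attained, we
find
\begin{equation}\label{ann}
R^{\alpha+\tau}\ell(R)^{p}\leq C\min\{1,\ell(R)\}\leq C\ell(R)^{\min\{p,1\}}.
\end{equation}
Theorem \ref{mono} gives $\ell(R)\geq cR^{-\gamma}$, and so
\[
R^{\alpha+\tau-\gamma(p-1)^{+}}\leq C\qquad\text{for all } R>2\sigma.
\]
But the conditions on $\tau$ and $p$ in $(\mathbf{f_{3}})$ say exactly that
$\alpha+\tau>\gamma(p-1)^{+}$. This contradiction proves Theorem \ref{ThmIE} for
$\alpha<n$.

\subsection{The critical order case $\alpha=n$}\label{crit}

Let $I:=\int_{\Omega_{2}}f(y,u(y))\,dy$, which is positive by
$(\mathbf{f_{3}})$. Now \eqref{lowG} reads $G_{\alpha}\geq c$ on
$\Omega_{2}\times\Omega_{2}$, so $u\geq cI$ in $\Omega_{2}$. In particular
$I<\infty$. However, since $\tau\geq-n$,
\[
I\geq\overline{C}(cI)^{p}\int_{\mathcal{C}\cap\Omega_{2\sigma}}|y|^{\tau}dy=\infty.
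\]
The proof of Theorem \ref{ThmIE} is complete. \qed

\section{Proofs of Theorems \ref{ThmPDE} and \ref{ThmH}}\label{S3}

\subsection{The differential equation}

Write $G\varphi:=\int_{\Omega_{1}}G_{\alpha}(\cdot,y)\varphi(y)\,dy$, extended by
zero outside $\Omega_{1}$. We use the following classical facts of linear
potential theory; for $\alpha<2$ see \cite{La,Bu,Si}.

\smallskip\noindent
(a) If $\varphi\in C_{c}^{\infty}(\Omega_{1})$, then $G\varphi$ is continuous in
$\R^{n}$, smooth in $\Omega_{1}$ and $O(|x|^{\alpha-n})$ at infinity, and
$\Lap G\varphi=\varphi$ in $\Omega_{1}$. This is the Kelvin transform of the
Green formula for the unit ball.

\smallskip\noindent
(b) If $w$ has the regularity required in \eqref{PDE}, then $\Lap w$ is
continuous in $\Omega_{1}$, and $w=P_{B}w+G_{B}(\Lap w)$ in every ball
$B\Subset\Omega_{1}$. Here $P_{B}$ and $G_{B}$ are the Poisson and Green
operators of $B$, both of which have positive kernels.

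\smallskip\noindent
(c) (Maximum principle.) If $w\in C(\R^{n})$ vanishes outside $\Omega_{1}$,
$\liminf_{|x|\to\infty}w\geq0$, and $w\geq P_{B}w$ in every ball
$B\Subset\Omega_{1}$, then $w\geq0$.

\smallskip\noindent
(d) (Harnack inequality.) If $h\geq0$ is finite in $\R^{n}$ and $h=P_{B}h$ in
every ball $B\Subset\Omega_{1}$, then $h$ is continuous in $\Omega_{1}$, and
\[
\max_{R\leq|x|\leq2R}h\leq C\min_{R\leq|x|\leq2R}h\qquad\text{for } R\geq2,
\]
with $C$ depending only on $n$ and $\alpha$.

\begin{proof}[Proof of Theorem \ref{ThmPDE}]
Let $u$ solve \eqref{PDE}. By (b), $\phi:=f(\cdot,u)$ is continuous, so there are
$\varphi_{j}\in C_{c}^{\infty}(\Omega_{1})$ with
$0\leq\varphi_{j}\uparrow\phi$. By (a) and (b), $h_{j}:=u-G\varphi_{j}$ satisfies
\begin{equation}\label{hj}
h_{j}=P_{B}h_{j}+G_{B}(\phi-\varphi_{j})\geq P_{B}h_{j}
\qquad\text{in every ball } B\Subset\Omega_{1}.
\end{equation}
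Thus $h_{j}\geq0$ by (c). (If $\alpha=n=2$, apply (c) to
$h_{j}+\varepsilon\ln^{+}|x|$ and let $\varepsilon\to0$.) Letting $j\to\infty$,
we get $u\geq G\phi$.

If $\alpha=n=2$ and $u\not\equiv0$, then $u>0$ in $\Omega_{1}$ by the strong
maximum principle. Subsection \ref{crit} used only $u>0$ and $u\geq G\phi$, so it
gives a contradiction.

Let $\alpha<n$. The proof of \eqref{ann} also used only $u\geq G\phi$, and
\eqref{ann} shows that $\ell(R)\to0$ as $R\to\infty$. The function $h:=u-G\phi$
satisfies $0\leq h\leq u$, and dominated convergence in \eqref{hj} gives
$h=P_{B}h$ in every ball $B\Subset\Omega_{1}$. By (d) and $0\leq h\leq u$, it is
continuous in $\R^{n}$ and
\[
\max_{R\leq|x|\leq2R}h\leq C\ell(R)\to0.
\]
Applying (c) to $-h$ gives $h\equiv0$. So $u$ solves \eqref{IE}, and $u\equiv0$
by Theorem \ref{ThmIE}.
\end{proof}

\subsection{The higher order integral equations}

\begin{proof}[Proof of Theorem \ref{ThmH}]
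The kernel entered Section \ref{S2} only through its positivity, the bound
\eqref{lowG} and Lemma \ref{split}, and the restriction $\alpha\leq2$ was used
only to prove that lemma. Since
$\big|\frac{x}{|x|}-|x|y\big|^{2}=|x-y|^{2}(1+\rho)$, the kernel \eqref{GreenH}
equals
\[
C_{n,\alpha}|x-y|^{\alpha-n}\big(1-(1+\rho)^{-\gamma}\big)\quad\text{if }\alpha<n,
\qquad
\tfrac{1}{2}C_{n,\alpha}\ln(1+\rho)\quad\text{if }\alpha=n.
\]
It is therefore positive and satisfies \eqref{lowG}. For $\alpha<n$ we have
$K=C_{n,\alpha}\big(D^{-\gamma}-(D+Q)^{-\gamma}\big)$, and $D+Q$ increases with
$t$, so Lemma \ref{split} holds as well.
\end{proof}

\end{document}
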